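# Sharp bounds for λ-symmetries, null forms and integrating factors of second order differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohanasubha, Chandrasekar, Senthilvelan and Lakshmanan related null forms, symmetries and multipliers of a second order ordinary differential equation (ODE) through the formulae $S=-DX/X$ and $R=X/F$. We prove a sharp quantitative converse. For any analytic equation and any $\lambda$, the $\lambda$-symmetries whose characteristics are polynomials of degree at most $d$ in the velocity form a space of dimension at most $(d+1)(d+3)$. The same holds for adjoint symmetries with such numerators and a common denominator. If the dimension exceeds half this number, the equation is linearizable, and the whole space is generated by Lie point symmetries and Darboux polynomials. The threshold is sharp for every $d\ge1$, and for $d\ge2$ we find all non-linearizable equations attaining it. We also determine the largest number of parameters in a family of rational null forms with $d$ movable poles.

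## 1. Introduction

The procedure of Prelle and Singer (1983), extended to second order ODEs by Duarte *et al.* (2001) and Chandrasekar *et al.* (2005), looks for a null form $S$ and an integrating factor $R$. Muriel and Romero (2009) identified null forms with their $\lambda$-symmetries (Muriel & Romero 2001). Mohanasubha *et al.* (2014) then brought these quantities together with Lie symmetries, adjoint symmetries, Darboux polynomials and Jacobi multipliers. Their central formula is $R=X/F$, where $X$ is a symmetry characteristic and $1/F$ is a multiplier. They later extended the scheme to higher orders (Mohanasubha *et al.* 2015, 2016). Duarte and da Mota (2026) have described all solutions of the null form equations as hyperplane fields on the space of solutions.

These correspondences hold for every equation, and all the spaces in them are locally infinite dimensional. In computations, however, one uses an ansatz, typically $R=Q/F$ with $F$ fixed and $Q$ polynomial in $\dot x$. The correspondences do not say how many solutions this ansatz can have. Nor do they say when $Q$ must come from Lie point symmetries and $F$ from a multiplier.

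The classical answer of this kind is due to Lie and Tresse: a second order ODE has at most eight independent point symmetries, and at most three unless it is linearizable (see Olver 1995). Two more recent results are close to our subject. For equations cubic in $\dot x$, Falla Luza and Loray (2016, 2017) proved that three transverse fibrations of the space of solutions force linearizability. Such fibrations correspond to special null forms without poles in $\dot x$. Kruglikov (2024) gave upper bounds for spaces of Darboux polynomials of geodesic flows.

Here we answer both questions for every degree, every denominator and every analytic equation. In degree one the gap is from eight to **four**, rather than from eight to three. Several ingredients are classical. Viewing the points $(t,x)$ as rational curves in the space of solutions goes back to Cartan, LeBrun and Hitchin (see Hitchin 1982). Lemma 3 uses Siegel's counting argument; for equations cubic in $\dot x$, Lvovski (2024) describes the field occurring in that lemma. Ramified covers of a quadric appear as examples in Falla Luza and Loray (2017).

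Section 2 states the results and proves the bounds. Section 3 gives the extremal examples, which prove sharpness. Section 4 summarizes the results and their limits.

## 2. Extended Prelle–Singer method with polynomial numerators

Put $p=\dot x$ and consider
$$\ddot x=\phi(t,x,p),\qquad D=\partial_t+p\,\partial_x+\phi\,\partial_p. \tag{1}$$
All statements are complex analytic and local near a generic point. The point $(t,x)$ ranges over a small ball $U$, which we move and shrink as needed. Let $k$ be the field of meromorphic functions on $U$, and let $\mathcal K=k(p)$. We do not assume that $\phi\in\mathcal K$. *Linearizable* means equivalent to $\ddot x=0$ by a point transformation.

Null forms $S$, symmetry characteristics $X$ and adjoint symmetries $R$ are the solutions of
$$DS=S^2+\phi_pS-\phi_x,\qquad D^2X=\phi_pDX+\phi_xX,\qquad D(D+\phi_p)R=\phi_xR. \tag{2}$$
The last equation determines the candidate integrating factors of the Prelle–Singer procedure. We do not impose the further condition $R_x=(RS)_p$.

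For an analytic function $\lambda(t,x,p)$, let $V_d(\lambda)$ be the complex vector space of all $Q\in k[p]$ of degree at most $d$ such that
$$(D+\lambda)^2Q=\phi_p(D+\lambda)Q+\phi_xQ. \tag{3}$$

### 2.1 Interconnections

Choose $\mu\ne0$ with $D\mu=\lambda\mu$. Then (3) says that $X=\mu Q$ is a symmetry characteristic. Direct substitution gives the following.

- $\eta-\xi p\in V_1(\lambda)$ if and only if $\xi\partial_t+\eta\partial_x$ is a $\lambda$-symmetry. The case $\lambda=0$ gives the Lie point symmetries.
- $Q\ne0$ satisfies (3) if and only if $S=-\lambda-DQ/Q$ is a null form.
- For any function $F$, the quotient $Q/F$ is an adjoint symmetry if and only if $Q$ satisfies (3) with $\lambda=\phi_p-DF/F$.
- For two solutions of (3), $\Delta(Q,\tilde Q)=Q\,D\tilde Q-\tilde Q\,DQ$ satisfies
$$D\Delta=(\phi_p-2\lambda)\Delta. \tag{4}$$

A point transformation acts on $p$ by a Möbius map and multiplies all characteristics by a common factor. So it carries $V_d(\lambda)$, up to a common factor, to a space $V_d(\tilde\lambda)$. In particular, $p=\infty$ can be treated like any other value of $p$.

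Set
$$N(d)=\left\lfloor \tfrac12(d+1)(d+3)\right\rfloor .$$

**Theorem 1.** *Let $\phi$ and $\lambda$ be analytic, and let $d\ge1$.*

*(a) $\dim V_d(\lambda)\le(d+1)(d+3)$.*

*(b) If $\dim V_d(\lambda)>N(d)$, then (1) is linearizable. In coordinates in which $\phi=0$,*
$$\lambda=-Dg/g,\qquad V_d(\lambda)=g\,V_{d'}(0),$$
*for some $1\le d'\le d$ and some $g\in k[p]$ of degree at most $d-d'$. The space $V_{d'}(0)$ has dimension $(d'+1)(d'+3)$. It is spanned by the characteristics of Lie point symmetries times polynomials of degree at most $d'-1$ in $p$ and $x-tp$.*

*(c) For every nonconstant analytic $f$, the equation*
$$\bigl(2t+f(x)\bigr)\ddot x+f'(x)\dot x^2+3\dot x=0 \tag{5}$$
*is not linearizable, and $\dim V_d(\phi_p)=N(d)$ for every $d\ge1$.*

*(d) If $d\ge2$, every non-linearizable equation with $\dim V_d(\lambda)=N(d)$ for some $\lambda$ is point equivalent to an equation (5).*

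For $d=1$, part (b) gives $V_1(\lambda)=g(t,x)V_1(0)$, a relation preserved by point transformations. This yields a converse to the formula $R=X/F$.

**Corollary.** *Suppose that (1) has five linearly independent adjoint symmetries $(\eta-\xi\dot x)/F$ with the same $F$, where $\xi,\eta$ depend only on $(t,x)$. Then (1) is linearizable and has eight of them. After cancelling a common factor $g(t,x)$, the numerators are the characteristics of the Lie point symmetries and $1/F$ is a Jacobi last multiplier. Four do not suffice.*

The second theorem does not assume a common $\lambda$. Let $S_\tau\in\mathcal K$ be null forms depending holomorphically and injectively on $\tau$ in a domain of $\mathbb C^r$. We say that the family has *at most $d$ movable poles* if, for some fixed nonzero $E\in k[p]$, each $S_\tau$ has at most $d$ finite poles in $p$, counted with multiplicity, outside the roots of $E$.

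**Theorem 2.** *Let $\phi\in\mathcal K$ and $d\ge1$. An $r$-parameter family of null forms with at most $d$ movable poles has $r\le(d+1)(d+3)-1$. If (1) is not linearizable, then $r\le N(d)-1$. Both bounds are attained.*

### 2.2 Connection between λ-symmetries and the free particle

Let $V$ be a finite dimensional subspace of $V_d(\lambda)$. Choose $z\in U$ at which a basis of $V$ is holomorphic, and translate $z$ to the origin. The *leading form* of $Q\ne0$ is the first nonzero homogeneous term of its Taylor series in $(t,x)$. Let $H_j$ consist of zero and the leading forms of degree $j$. Then $\dim V=\sum_j\dim H_j$.

Put $D_0=\partial_t+p\partial_x$ and $u=x-tp$. The operator $\phi\partial_p$ does not lower the order of vanishing at $z$, so (3) shows that $D_0^2$ kills every leading form. For $j\ge1$, an element of $H_j$ is therefore $u^{j-1}\ell$, where $\ell$ is linear in $(t,x)$ with coefficients of degree at most $d-j+1$ in $p$. Hence
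$$\dim V\le(d+1)+\sum_{j=1}^{d+1}2(d-j+2)=(d+1)(d+3).$$
This proves Theorem 1(a). From now on $V=V_d(\lambda)$, and $U$ is so small that $V$ does not grow under further shrinking.

If $\phi=\lambda=0$, all these forms solve (3). Thus $V_d(0)$ has dimension $(d+1)(d+3)$ and is spanned by $1,t,x$ times the polynomials of degree at most $d$ in $p,u$. This gives the description of $V_{d'}(0)$ in Theorem 1(b).

The forms killed by $D_0$ itself are $u^jA(p)$ with $\deg A\le d-j$. They span a space of dimension $\binom{d+2}2$. The same argument therefore bounds Darboux polynomials with a given cofactor $\kappa$:
$$\dim\{P\in k[p]:\ \deg P\le m,\ DP=\kappa P\}\le\binom{m+2}2. \tag{6}$$

Now choose $z$ where the ranks of the jet maps on $V$ are locally constant. Any $Q$ vanishing to order $j$ at $z$ then belongs to a holomorphic family $Q^w\in V$ vanishing to order at least $j$ at $w$. Differentiating in $w$ gives the standard prolongation property
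$$\partial_tH_j\subset H_{j-1},\qquad \partial_xH_j\subset H_{j-1}. \tag{7}$$

The number $\max\{2d+2,\binom{d+2}2\}$ equals $N(1)$ for $d=1$ and is less than $N(d)$ for $d\ge2$. To prove parts (b) and (d) we may therefore assume
$$\dim V>\max\Bigl\{2d+2,\binom{d+2}2\Bigr\}. \tag{8}$$

### 2.3 Connection between λ-symmetries and rational first integrals

**Lemma 1.** *Under (8), $\Delta$ does not vanish identically on $V$, and $\phi,\lambda\in\mathcal K$.*

*Proof.* Write the linear part of any $Q$ with $Q(z,\cdot)=0$ as $uA(p)+tB(p)$. Then $A$ and $B-pA$ have degree at most $d$, and $B=DQ(z,\cdot)$.

If $B$ were always zero, (7) would show that $D_0$ kills every $H_j$. Then $\dim V\le\binom{d+2}2$, contrary to (8). So some $B$ is nonzero. Pairing the corresponding $Q$ with an element that does not vanish at $z$ gives $\Delta\ne0$.

For $Q(z,\cdot)=0$, equation (3) at $z$ reads
$$D_0^2Q+\phi\,(2B'-A)+(2\lambda-\phi_p)B=0.$$
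Suppose that two such elements satisfy $(2B_1'-A_1)B_2\ne(2B_2'-A_2)B_1$. Eliminating $2\lambda-\phi_p$ expresses $\phi(z,\cdot)$ as a ratio of polynomials. Using the families $Q^w$ gives $\phi\in\mathcal K$, and then (4) gives $\lambda\in\mathcal K$.

Otherwise $A=2B'+\kappa B$ on $H_1$, for a fixed rational function $\kappa(p)$. Apply (7) to $u^2a+tub\in H_2$:
$$2a=2b'+\kappa b,\qquad b-2pa=-2b-p(2b'+\kappa b).$$
These force $a=b=0$, so $H_j=0$ for $j\ge2$. Moreover, $B$ determines $A$, so $\dim H_1\le d+2$.

If equality held, every $B$ of degree at most $d+1$ would occur. Taking $B=1$ shows that $\kappa$ is a polynomial. Taking $B=p^{d+1}$ forces $\kappa=0$. But then $B-pA=-(2d+1)p^{d+1}$ has too high a degree. Hence $\dim V\le2d+2$, contrary to (8). ∎

Let $\mathbb F$ be the field of first integrals in $\mathcal K$. A nonconstant first integral $I$ has $I_p\not\equiv0$, since otherwise $I_t+pI_x=0$ would give $I_t=I_x=0$.

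**Lemma 2.** *Under (8), $\mathbb F$ contains two functionally independent elements.*

*Proof.* Fix $Q_1,Q_2\in V$ with $\Delta(Q_1,Q_2)\ne0$. Every $Q\in V$ equals $a_QQ_1+b_QQ_2$, where $a_Q,b_Q$ are ratios of $\Delta$'s. They lie in $\mathbb F$ by (4), and they are not all constant.

Suppose they are all functions of one integral $I$. Near a generic point $(z,p_0)$, define $h$ by $h(I(z,p))=(Q_2/Q_1)(z,p)$. If $Q(z,\cdot)=0$, then
$$Q=b_Q(I)\,\bigl(Q_2-h(I)Q_1\bigr).$$
The second factor vanishes to order exactly one at $z$, since its $D$-derivative there is $\Delta(Q_1,Q_2)/Q_1$. Thus $H_j=0$ for $j\ge2$, and the elements of $H_1$ are polynomial multiples of a single primitive linear form. So $\dim H_1\le d+1$, contrary to (8). ∎

**Lemma 3.** *Let $\phi\in\mathcal K$. Then $\mathbb F$ is $\mathbb C$, or $\mathbb C(I)$, or a finite extension of $\mathbb C(I,J)$ with $I,J$ functionally independent. In the last case $k(I,J)=\mathcal K$.*

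*Proof.* Suppose first that all elements of $\mathbb F$ are functions of one integral. Restriction to a generic fibre $\{z\}\times\mathbb P^1$ then embeds $\mathbb F$ in $\mathbb C(p)$, and Lüroth's theorem applies.

Otherwise write independent integrals as $I=A_1/A_0$ and $J=A_2/A_0$, with polynomials $A_i$ of degree at most $a$. Let $h=B_1/B_0\in\mathbb F$, with $\deg B_i\le b$. The polynomials
$$A_0^mB_0^{a^2}I^iJ^jh^l,\qquad i+j\le m,\quad l\le a^2,$$
have a common cofactor and degree at most $am+a^2b$. There are $(a^2+1)\binom{m+2}2$ of them, so for large $m$ they are linearly dependent by (6). Thus every $h$ has degree at most $a^2$ over $\mathbb C(I,J)$, and $[\mathbb F:\mathbb C(I,J)]\le a^2$.

Finally, let $P(t,x;I,J)=0$ be an irreducible polynomial relation over $k$, normalized so that one coefficient is 1. Applying $D$ gives $P_t+pP_x=0$, where only the coefficients are differentiated. If $P_x(I,J)=0$, then $P$ divides both $P_x$ and $P_t$. By the normalization both vanish, so $P$ has constant coefficients, which is impossible. Hence $p=-P_t/P_x\in k(I,J)$. ∎

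### 2.4 Connection between integrating factors and one-forms on a surface

Suppose that we are in the last case of Lemma 3. Let $\Sigma$ be a smooth projective surface with function field $\mathbb F$. After shrinking $U$ we obtain a holomorphic map
$$\pi:U\times\mathbb P^1\to\Sigma,\qquad d\pi(D)=0.$$
By Lemma 3, each $\pi_z=\pi(z,\cdot)$ is birational onto a curve $C_z$. Write $C$ for a generic such curve, $c=C^2$, and $p_a$ for its arithmetic genus.

The Albanese map of $\Sigma$ contracts every $C_z$. Its composite with $\pi$ is thus a first integral independent of $p$, and so is constant. Therefore $H^1(\Sigma,\mathcal O)=0$, and $\operatorname{Pic}\Sigma$ is countable.

For $v\in T_zU$, the expression $d\pi(v)\wedge d\pi(\partial_p)$ is a section of a line bundle of degree $-K_\Sigma\cdot C-2$ on $\mathbb P^1$. Since $d\pi(D)=0$, the sections given by $\partial_t$ and $\partial_x$ have ratio $-p$. So the curves $C_z$ depend effectively on two parameters, and this pencil of sections has a moving part of degree one. If $\nu\ge0$ is the degree of its fixed part, adjunction gives
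$$c=2p_a+1+\nu. \tag{9}$$

We may assume that $\pi$ contracts no divisor to a point. Indeed, after shrinking $U$, such a point lies on every $C_z$. Blowing it up lowers $c$, and by (9) this can happen only finitely often. It follows that an element of $\mathbb F$ is regular at $\pi(m)$ whenever its pull-back is holomorphic at $m$, because a polar curve would pull back to a polar divisor. We also shrink $U$ so that the finitely many fixed divisors used below are unions of disjoint graphs over $U$.

For a one-form $\alpha=a\,dI+b\,dJ$ on $\Sigma$, put $\langle\alpha\rangle=(\pi^*\alpha)(\partial_p)$. Differentiating $DI=DJ=0$ gives
$$\langle\alpha\rangle=aI_p+bJ_p,\qquad (D+\phi_p)\langle\alpha\rangle=-(aI_x+bJ_x), \tag{10}$$
and shows that $\langle\alpha\rangle$ is an adjoint symmetry. The multiplier $M=I_xJ_p-I_pJ_x$ is not identically zero, so $\alpha\mapsto\langle\alpha\rangle$ is injective.

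Now assume (8). For $Q\in V$, the vector field $Y_Q=Q\partial_x+\bigl((D+\lambda)Q\bigr)\partial_p$ satisfies $[D,Y_Q]=-\lambda Y_Q$. Hence all the functions $Y_Q(h)$, $h\in\mathbb F$, solve $D\rho=-\lambda\rho$. Fix a nonzero one, $\rho$. Then
$$\alpha_Q=\rho^{-1}\bigl(Y_Q(I)\,dJ-Y_Q(J)\,dI\bigr)$$
is a rational one-form on $\Sigma$, and $Q=(\rho/M)\langle\alpha_Q\rangle$. This identifies $V$ with a space $W$ of rational one-forms. Since $\Delta\not\equiv0$, the space $W$ has generic rank two.

Divide the elements of $V$ by their greatest common divisor in $k[p]$, and lower $d$ to the largest remaining degree. This changes $\lambda$ by a logarithmic derivative and preserves (8). The new $d$ is positive because $\dim V>4$. Since $N$ is strictly increasing, it suffices to treat this normalized situation.

Let $L$ be the least divisor with $W\subset H^0(\Sigma,\Omega^1(L))$. As sections of $\Omega^1(L)$, the elements of $W$ have no common curve of zeros. The $\langle\alpha\rangle$ are sections of a line bundle of degree $e-2$ on the fibres $\mathbb P^1$, where $e=L\cdot C$. Let $G$ be their divisor of common zeros, and let $\beta$ be its degree on a fibre. Dividing by $G$ recovers $V$, so
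$$e=d+2+\beta. \tag{11}$$

**Lemma 4.** *No component of $G$ has a generic point at which $\phi$ is regular and $\pi$ is a submersion.*

*Proof.* Suppose that $\Gamma$ is such a component. If $\Gamma$ is transverse to $D$, its image contains an open set on which all of $W$ annihilates one direction. This contradicts rank two. If $\Gamma$ is tangent to $D$, then $\langle\alpha\rangle$ and $D\langle\alpha\rangle$ vanish on $\Gamma$. By (10), in local coordinates on $\Sigma$ and a local trivialization of $L$, all of $W$ vanishes along $\pi(\Gamma)$. This contradicts the choice of $L$. ∎

### 2.5 Connection between the number of symmetries and linearizability

**The linearizable case.** Take $\phi=0$. The proof of Lemma 3, with $a=1$, gives $\mathbb F=\mathbb C(p,u)$. So we may take $\Sigma=\mathbb P^2$, and $\pi$ is everywhere a submersion. By Lemma 4, $\beta=0$.

After multiplying $W$ by an element of $\mathbb F$, we may take $L$ to be $d+2$ times the line at infinity. Then $\langle W\rangle\subset V_d(0)$, and these polynomials have no common factor. Undoing the normalization gives $V\subset gV_{d'}(0)$, with $g$ as in Theorem 1(b). Equation (4) gives $\lambda=-Dg/g$, and the opposite inclusion follows.

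To finish parts (b) and (d), assume that (1) is not linearizable. We consider the possible values of $c$.

**The case $c=1$.** By (9), $C$ is a smooth rational curve. Since $H^1(\Sigma,\mathcal O)=0$, the system $|C|$ maps $\Sigma$ birationally to $\mathbb P^2$ and sends the $C_z$ to lines. In affine coordinates these lines are $J=a(z)I+b(z)$. The functions $(a,b)$ are local coordinates on $U$, and in them the solutions of (1) are straight lines. So this case does not occur.

**The case $c\ge3$.** Fix a generic $z$. Let $W_j\subset W$ consist of the forms vanishing to order at least $j$ along $C=C_z$. Let $\sigma$ be the section defining $C$. For generic $z$, its pull-back has no component in common with $G$.

If $\alpha=\sigma^j\alpha'$, dividing $\langle\alpha'\rangle$ by $G$ therefore gives a polynomial $Q'$ of degree at most $d-jc$. In particular, $W_j=0$ when $jc>d$. If $Q'(z,\cdot)=0$, then $DQ'(z,\cdot)$ is a polynomial of degree at most $d-jc+1$. If this also vanishes, (10) gives $\alpha\in W_{j+1}$. Thus
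$$\dim W_j/W_{j+1}\le2(d-jc)+3\qquad(jc\le d). \tag{12}$$

**Lemma 5.** *If $\dim W_0/W_1=2d+3$, then $c=1$.*

*Proof.* Equality provides $Q_1,\dots,Q_4\in V$ such that, on the fibre over $z$,
$$Q_1=1,\quad Q_2=p,\quad Q_3=Q_4=0,\quad DQ_3=1,\quad DQ_4=p.$$
Write $\Delta_{ij}=\Delta(Q_i,Q_j)$. On this fibre, $\Delta_{13}=1$ and $\Delta_{14}=p$, while $\Delta_{12}$ is $\phi$ plus a polynomial.

Suppose that $\phi$ has a pole of order $m\ge1$ at $(z,p_0)$. Then the integral $h=\Delta_{13}/\Delta_{12}$ is holomorphic near $(z,p_0)$, and vanishes on the fibre to order exactly $m$. But $h_t+ph_x+\phi h_p=0$ forces $h_p$ to vanish to order at least $m$, a contradiction. So $\phi$ is regular at every finite $p_0$. By (4), so is $\lambda$.

The integral $I=\Delta_{14}/\Delta_{13}$ is holomorphic at every $(z,p_0)$, and hence regular at $\pi(z,p_0)$. Since $I(z,p)=p$, the map $\pi_z$ is an injective immersion on the finite part of the fibre.

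Put $\rho=Y_{Q_3}(I)$, which equals 1 on the fibre. The fields $Y_{Q_1}/\rho$ and $Y_{Q_3}/\rho$ are holomorphic near $(z,p_0)$ and preserve $\mathbb F$. So they project to vector fields on $\Sigma$ that are regular at $\pi(z,p_0)$. Together with $D$ they span the tangent space at $(z,p_0)$. The rank of $d\pi$ is constant along their flows, so it is locally constant and equals two.

The hypothesis is unchanged by linear transformations of $(t,x)$, which can make any two given points of the fibre finite. Hence $\pi_z$ is an embedding and $\pi$ is a submersion along the whole fibre. Thus $p_a=\nu=0$, and $c=1$ by (9). ∎

For $c\ge3$, Lemma 5 and (12) give
$$\dim V\le T(d):=-1+\sum_{0\le j\le d/3}(2d-6j+3).$$
For $d=1,2,3$, the values of $T$ are $4,6,11$ and those of $N$ are $4,7,12$. Also
$$T(d+3)-T(d)=2d+9<3d+10\le N(d+3)-N(d).$$
Hence $\dim V\le N(d)$, with strict inequality for $d\ge2$.

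**The case $c=2$.** Now $p_a=0$ and $\nu=1$. The system $|C|$ maps $\Sigma$ birationally onto a quadric in $\mathbb P^3$. The contracted curves are disjoint from the $C_z$, so the map is an isomorphism near these curves. We replace $\Sigma$ by the smooth part of the quadric, on which the $C_z$ are plane sections.

Each $\pi_z$ is an embedding, so $d\pi(D)=0$ shows that $\phi$ is regular. The critical locus of $\pi$ is a single graph $\Gamma$, along which the Jacobian has a simple zero. It is tangent to $D$ and is not contracted. Near a generic point of $\Gamma$, the map induced by $\pi$ on the local space of solutions is therefore a fold,
$$(s,w)\mapsto(s,y)=(s,w^2).$$
Here $w_p\ne0$ because $\Gamma$ is a graph, and $s_p\ne0$ because $\pi_z$ is an immersion. Thus every $C_z$ is tangent to the branch curve $\Theta=\{y=0\}$. Moreover,
$$\langle a\,ds+b\,dy\rangle=a\,s_p+2b\,w\,w_p$$
vanishes along $\Gamma$ to order $\min(2\operatorname{ord}_\Theta a,\ 1+2\operatorname{ord}_\Theta b)$.

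By Lemma 4 and the choice of $L$, we have $\beta\in\{0,1\}$. If $\beta=1$, all forms in $W$ pull back to zero on $\Theta$. In that case $\Theta$ lies in the curve where $W$ has rank less than two. We then also write $\Theta$ for its irreducible algebraic closure, and tangency gives $\Theta\cdot C\ge2$.

We shall use the inequality
$$\dim(\mathcal A\mathcal B)\ge\dim\mathcal A+\dim\mathcal B-1 \tag{13}$$
for nonzero finite dimensional spaces of rational functions on an irreducible curve. It follows by comparing orders at a smooth point.

*Smooth quadric.* Write $L=\mathcal O(e_1,e_2)$ on $\mathbb P^1\times\mathbb P^1$, so that $e_1+e_2=e$. Rank two forces $e_1,e_2\ge2$, and
$$h^0(\Omega^1(L))=2e_1e_2-2\le\lfloor e^2/2\rfloor-2.$$
If $\beta=0$, this is less than $N(d)$ by (11).

If $\beta=1$, both affine coordinates $s,y$ are nonconstant on $\Theta$. Consider the forms $P(s,y)\,ds$ with $P$ of bidegree at most $(e_1-2,e_2)$. By (13), their restrictions to $\Theta$ span a space of dimension at least $e-1=d+2$. Since $W$ lies in the kernel of restriction,
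$$\dim W\le\lfloor(d+3)^2/2\rfloor-2-(d+2)=N(d)-1.$$

*Quadric cone.* This is the weighted plane $\mathbb P(1,1,2)$, with coordinates $x_0,x_1,x_2$, and $L=\mathcal O(e)$. The sections of $\Omega^1(e)$ on its smooth part are the polynomial one-forms of weight $e$ killed by the Euler field. The polynomials of weight $m$ have dimension $n_m=\lfloor(m+2)^2/4\rfloor$, so
$$h^0(\Omega^1(e))=2n_{e-1}+n_{e-2}-n_e=\lfloor(e^2-1)/2\rfloor. \tag{14}$$
Put $s=x_1/x_0$ and $y=x_2/x_0^2$. By exactness of the Koszul complex, these sections are generated over the polynomial ring by
$$ds\ \ (\text{weight }2),\qquad dy,\quad s\,dy-2y\,ds\ \ (\text{weight }3). \tag{15}$$
If $\beta=0$, then (14) gives $\dim W\le N(d)$.

Suppose that $\beta=1$. If $\Theta\cdot C=2$, we can choose $y$ so that $\Theta$ is $y=0$. The tangent plane sections are then $y=(as+b)^2$. In the coordinates $(a,b)$ the solutions are straight lines, which is excluded.

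Hence $\Theta\cdot C\ge3$. The four forms $ds$, $s\,ds$, $dy$ and $s\,dy-2y\,ds$ are linearly independent on $\Theta$. Indeed, differentiating a relation between them twice with respect to $s$ gives $y'''=0$, which would make $\Theta$ a plane section. Multiply these forms by the polynomials in $s$ of degree at most $d$. By (13), restriction of $H^0(\Omega^1(d+3))$ to $\Theta$ has rank at least $d+4$. Since $N(d+1)-N(d)\le d+3$,
$$\dim W\le N(d+1)-(d+4)<N(d).$$

This completes the proof of Theorem 1(b).

**Equality.** For $d\ge2$, equality is possible only on the cone. There the $C_z$ are parabolas tangent to an analytic curve $y=\gamma(s)$. This curve is not a ruling, since the $C_z$ are transverse to the rulings. Use the leading coefficient of the parabola and the abscissa of tangency as new coordinates $(t,x)$. The integrals $I=s$ and $J=y$ then satisfy
$$J=\gamma(x)+\gamma'(x)(I-x)+t(I-x)^2. \tag{16}$$
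Differentiating along a solution and putting $f=-\gamma''$ gives
$$I=x+\bigl(2t+f(x)\bigr)\dot x. \tag{17}$$
One more differentiation gives (5). The function $f$ is nonconstant, since otherwise (5) is linear. This proves Theorem 1(d).

### 2.6 Connection between families of null forms and λ-symmetries

We now prove the bounds in Theorem 2. The main step is to find countably many functions $\lambda_i$ such that every $S_\tau$ equals $-\lambda_i-DQ/Q$ for some $i$ and some $Q\in V_d(\lambda_i)$.

We may assume $r\ge1$. Fix three distinct null forms $S_1,S_2,S_3$ in the family. For a null form $S\ne S_2$ in $\mathcal K$, put $y_S=(S_1-S)/(S-S_2)$. Equation (2) gives $Dy_S=(S_1-S_2)y_S$. Write $y_{S_3}=P_1/P_0$ with $P_i\in k[p]$. Then $y_S=hP_1/P_0$ for some $h\in\mathbb F$.

By Lemma 3, $\mathbb F$ is the function field of a point, of $\mathbb P^1$, or of the surface $\Sigma$. Each has a countable Picard group. Write $h=B/A$, where $A,B$ are sections of a line bundle $\mathcal L$ with no common divisor of zeros. Their pull-backs are coprime polynomials in $p$; in the surface case this uses the absence of contracted divisors. Their common cofactor $\kappa_{\mathcal L}$ depends only on $\mathcal L$, once a trivialization of its pull-back over $U$ is fixed. With $Q_S=AP_0+BP_1$, we have
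$$S=S_1+\kappa_{\mathcal L}+\frac{DP_0}{P_0}-\frac{DQ_S}{Q_S},\qquad S-S_2=\frac{(S_1-S_2)AP_0}{Q_S}. \tag{18}$$

Enlarge $E$ so that it is divisible by $P_0$, $P_1$, the denominators of $S_1,S_2$, and the numerator of $S_1-S_2$. An irreducible factor of $Q_S$ that is prime to $E$ cannot divide $A$. By the second formula in (18), it is a pole of $S$ with the same multiplicity.

For $S=S_\tau$ it follows that $Q_S=E_0Q$, where $\deg Q\le d$ and $E_0$ is a monic product of factors of $E$. There are countably many pairs $(\mathcal L,E_0)$, so the first formula in (18) supplies the $\lambda_i$. The remaining form $S_2$ is covered by $\lambda=-S_2$ and $Q=1$.

For each $i$, consider the analytic set of pairs $(\tau,[Q])$ with $[Q]\in\mathbb P(V_d(\lambda_i))$ and
$$DQ+(S_\tau+\lambda_i)Q=0.$$
Its projection to the parameter domain is proper, so the image is analytic. These countably many images cover the domain, so one of them is the whole domain. The projection to $\mathbb P(V_d(\lambda_i))$ is injective, because $Q$ determines $S_\tau$. Hence $r\le\dim V_d(\lambda_i)-1$, and Theorem 1 gives both bounds.

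## 3. Examples

### 3.1 The modified Emden equation

The equation $\ddot x+3x\dot x+x^3=0$, studied by Mohanasubha *et al.* (2014), has the Darboux polynomials
$$f_1=p+x^2,\qquad f_2=tf_1-x,\qquad f_3=1-tx+\tfrac12t^2f_1,$$
all with cofactor $-x$. Its eight Lie characteristics are spanned by the products of the $f_i$ with $x$, $1-tx$ and $2t-t^2x$.

Multiplying these characteristics by homogeneous polynomials of degree $d-1$ in $f_1,f_2,f_3$ gives $V_d((d-1)x)$, of dimension $(d+1)(d+3)$. By Theorem 1(b), every space of dimension greater than $N(d)$, for any equation, arises from this construction up to a point transformation and a common factor.

### 3.2 The extremal non-linearizable equations

Consider (5), and put $\omega=2t+f(x)$. For an equation $\ddot x=Bp+Cp^2$ with $B,C$ functions of $(t,x)$, one of the classical Lie–Liouville conditions for linearizability is
$$2B_{tx}-C_{tt}+BC_t-2BB_x=0$$
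(see Falla Luza & Loray 2017, section 2). Here $B=-3/\omega$ and $C=-f'/\omega$, and the left side equals $-4f'/\omega^3$. So (5) is not linearizable.

Choose $\gamma$ with $\gamma''=-f$. Formulae (16) and (17) define first integrals $I$ and $J$, of degrees one and two in $p$. They are independent, since $M=\omega^3p$.

The three generators (15) give the adjoint symmetries
$$I_p,\qquad J_p,\qquad IJ_p-2JI_p,$$
of degrees at most $0$, $1$ and $1$. In the last one the terms in $p^2$ cancel. A polynomial of weight at most $m$ in $I,J$ has degree at most $m$ in $p$. So every section $\alpha$ of $\Omega^1(d+2)$ on the cone gives an element $\langle\alpha\rangle$ of $V_d(\phi_p)$.

By (14), these elements span a space of dimension $N(d)$. Together with part (b), this proves Theorem 1(c).

For instance, take $f=x$. The equation
$$(2t+x)\ddot x+\dot x^2+3\dot x=0$$
has the four $\lambda$-symmetries
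$$\partial_x,\qquad -\omega\,\partial_t+x\,\partial_x,\qquad 4t\omega\,\partial_t+x^2\partial_x,\qquad 3x(4t+x)\omega\,\partial_t+x^3\partial_x,$$
all with $\lambda=-(\dot x+1)/(2t+x)$. Their characteristics are constant multiples of $I_p$, $II_p$, $J_p$ and $IJ_p-2JI_p$, each divided by $\omega$. Thus the bound of three for Lie point symmetries fails for $\lambda$-symmetries.

### 3.3 Families of null forms

For $d\ge1$, the bundle $\Omega^1(d+2)$ is globally generated on $\mathbb P^2$, and by (15) also on the smooth part of the cone. A general section $\alpha$ therefore has only isolated zeros.

Another section gives the same null form $S=-\phi_p-D\langle\alpha\rangle/\langle\alpha\rangle$ only if it is a rational multiple of $\alpha$. The multiplying function has no polar curve, so it is constant. Hence an open subset of the projective space of sections gives distinct null forms with at most $d$ movable poles.

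The resulting families have $(d+1)(d+3)-1$ parameters for $\ddot x=0$, and $N(d)-1$ parameters for (5). This completes the proof of Theorem 2.

## 4. Conclusion

We have determined the maximal size of the spaces linked by the formulae $S=-DX/X$ and $R=X/F$, when the numerators are polynomial in the velocity. The first values are as follows.

| degree $d$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| maximum over all equations | 8 | 15 | 24 | 35 | 48 |
| maximum over non-linearizable equations | 4 | 7 | 12 | 17 | 24 |

Above the lower row, the numerators necessarily come from Lie point symmetries and Darboux polynomials, up to a common factor. For $d\ge2$, the only non-linearizable equations attaining the lower row are the equations (5), up to point transformations.

The bounds are sharp when $\lambda$ is arbitrary, and already for $\lambda=\phi_p$. They need not be sharp for other prescribed choices: for $\lambda=0$ and $d=1$, the non-linearizable maximum is the classical value three. We have not classified all non-linearizable equations attaining the value four when $d=1$.
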